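\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\M}{\mathcal M_\Delta}
\newcommand{\Mbar}{\bar{\mathcal M}_\Delta}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{Gaudin subalgebras, chambers and wonderful models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  By a theorem of Aguirre, Felder and Veselov, the variety of
  principal Gaudin subalgebras of a finite Coxeter arrangement is
  smooth and isomorphic to the De Concini--Procesi compactification.
  We give a short proof that uses nothing about this compactification
  except its definition. An elementary inequality shows that the
  affine charts of the Grassmannian attached to the chambers cover the
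  variety, and on each chart the inverse of the Gaudin map is given by
  an explicit formula.
\end{abstract}
\subjclass[2020]{Primary 14N20; Secondary 20F55, 81R12}
\maketitle

\section{Introduction}\label{sec-1}
Gaudin's integrable spin chain assigns to distinct complex numbers
$z_1,\dots,z_n$ the commuting hamiltonians
$\sum_{l\neq k}t_{kl}/(z_k-z_l)$, $k=1,\dots,n$. Aguirre, Felder and
Veselov \cite{AFV1} showed that their spans, together with the limits
that arise when points collide, are parametrized by the moduli space
$\bar{\mathcal M}_{0,n+1}$ of stable rational curves. In \cite{AFV2}
they extended this result from the symmetric group to all finite
Coxeter groups. Our purpose is to give a simpler proof of that
extension.

Let $\Phi$ be the root system of a finite Coxeter group of rank $r$,
not necessarily crystallographic, spanning a euclidean space $E$. We
regard the roots as linear forms on
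$V=\mathrm{Hom}_{\mathbb R}(E,\mathbb C)$. Let $\Delta$ be a set of
positive roots, $V^\circ\subset V$ the set where no root vanishes, and
$\M=\mathbb P(V^\circ)$. The holonomy Lie algebra $\mathfrak t_\Delta$
of Kohno \cite{Kohno} has generators $t_\alpha$, $\alpha\in\Delta$, and
relations
\[
\Bigl[t_\alpha,\sum_{\beta\in W\cap\Delta}t_\beta\Bigr]=0,
\qquad W\subset V^*,\quad \dim W=2,\quad \alpha\in W\cap\Delta .
\]
Write $\mathfrak t^1_\Delta$ for the vector space with basis
$(t_\alpha)$. For $z\in V^\circ$ the Gaudin hamiltonians form an
$r$-dimensional abelian subalgebra
\[
i(z)=\Bigl\{\sum_{\alpha\in\Delta}\frac{\alpha(w)}{\alpha(z)}\,t_\alpha
\ :\ w\in V\Bigr\}\subset\mathfrak t^1_\Delta .
\]
This defines a morphism $i\colon\M\to\mathrm{Gr}(r,\mathfrak t^1_\Delta)$.
Let $\G$ be the closure of its image. The points of $\G$ are the
\emph{principal Gaudin subalgebras}. Let $j\colon\M\to\Mbar$ be the
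natural map to the De Concini--Procesi compactification \cite{dCP1,dCP2},
whose definition is recalled in Section~\ref{sec-2}.

\begin{theorem}[Aguirre--Felder--Veselov \cite{AFV2}]\label{t-1}
  The principal Gaudin subalgebras form a smooth subvariety $\G$ of
  $\mathrm{Gr}(r,\mathfrak t^1_\Delta)$, and there is an isomorphism
  $\bar i\colon\Mbar\to\G$ such that $\bar i\circ j=i$.
\end{theorem}

For Weyl groups, the limits were described as a set by Vinberg
\cite{Vinberg}, and a trigonometric analogue of the theorem is studied
in \cite{IR}. We know of two earlier routes to the theorem itself.
\begin{enumerate}
\item The proof in \cite{AFV2} rests on the structure theory of
  \cite{dCP2}. It uses maximal nested sets and their adapted bases, the
  open cover of $\Mbar$ indexed by them, the fact that on each member
  of the cover a point is determined by its components in the nested
  set, and the conjugacy of every nested set to one spanned by simple
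  roots.
\item The variety $\G$ is the visible contour of Kapranov
  \cite{Kapranov}, which Tevelev \cite{Tevelev} identified with a
  tropical compactification. Feichtner and Sturmfels \cite{FS} showed
  that it agrees with $\Mbar$ when the Bergman complex equals the
  nested set complex. Ardila, Reiner and Williams \cite{ARW} proved
  this equality for finite Coxeter arrangements. See \cite{Denham} for
  a survey.
\end{enumerate}

We use none of these results. Instead we construct $\bar i$ and its
inverse directly, from two observations. First, for every $z$ there is
a system of simple roots in whose Grassmannian chart all coordinates of
$i(z)$ have absolute value at most $|\Delta|$ (Lemma~\ref{l-bound}).
This gives $\bar i$, and shows that these charts cover $\G$. Second,
over the coordinate ring of such a chart, every irreducible flat
generates the same module as a single root (formula \eqref{e-key}).
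This gives all components of the inverse at once.

Several ingredients come from earlier work. The Grassmannian
coordinates, and the idea of recovering $z$ from a root with prescribed
support, are taken from \cite{AFV2}. Such roots also play a key role in
\cite{ARW}, where the covering of the Bergman complex by its positive
parts is a tropical counterpart of our first observation. In type $A$,
an affine cover of $\Mbar$ indexed by chambers was constructed by Brown
\cite{Brown}. The local coordinates in Section~\ref{sec-5} are those of
De Concini and Procesi.

Section~\ref{sec-2} contains definitions and two lemmas on roots. We
construct $\bar i$ in Section~\ref{sec-3} and its inverse in
Section~\ref{sec-4}. At that point one can finish, as in \cite{AFV2},
by quoting the smoothness of $\Mbar$. To keep the proof self-contained
we check smoothness directly in Section~\ref{sec-5}.

\section{The wonderful model and the root system}\label{sec-2}
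\subsection{The compactification}
For $A\subset V^*$ let $\langle A\rangle$ be its span and
$A^\perp\subset V$ its annihilator. A \emph{flat} is a non-empty set
$A\subset\Delta$ with $A=\Delta\cap\langle A\rangle$. It is
\emph{irreducible} if it has no partition into non-empty sets $A_1,A_2$
with $\langle A\rangle=\langle A_1\rangle\oplus\langle A_2\rangle$. The
projections $V\to V/A^\perp$ define a morphism
\[
j\colon\M\to\prod_{A\text{ irreducible}}\mathbb P(V/A^\perp),
\]
and $\Mbar$ is the closure of its image. For irreducible $\Delta$, the
case to which \cite{AFV2} reduces, one factor is $\mathbb P(V)$ and
$\Mbar$ compactifies $\M$. For reducible $\Delta$ the same definition
gives the product of the models of the components. The proof below
covers both cases.

The sets $j(\M)$ and $i(\M)$ are Zariski dense in $\Mbar$ and $\G$, so
a morphism on an open subset of either variety is determined by its
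values on them. Since $j(\M)$ is constructible, it is also dense in
$\Mbar$ for the classical topology \cite[I.10, Corollary~1]{Mumford}.

\subsection{Simple roots and supports}
A \emph{simple system} is a basis $B\subset\Phi$ of $E$ in which the
coefficients of any one root all have the same sign. Write $s_\beta$
for the reflection in a root $\beta$. We need two textbook facts
\cite[\S\S1.3, 1.5, 1.10]{Humphreys}.
\begin{enumerate}
\item[(R1)] A real linear form on $E$ that vanishes on no root is
  positive on some simple system. Distinct elements of a simple system
  have non-positive inner product.
\item[(R2)] If $J\subset B$, every root in $\langle J\rangle$ is
  obtained from an element of $J$ by a product of reflections
  $s_\beta$ with $\beta\in J$.
\end{enumerate}
With the convention $t_{-\alpha}=t_\alpha$, the maps $i$ and $j$ do not
depend on the choice of positive roots. So whenever a simple system $B$
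is given, we take $\Delta$ to be its set of positive roots. For
$\alpha\in\Delta$ we then write
\[
\alpha=\sum_{\beta\in B}n_{\alpha,\beta}\,\beta,\qquad
n_{\alpha,\beta}\geq0,\qquad
\supp\alpha=\{\beta\in B: n_{\alpha,\beta}>0\}.
\]
A non-empty subset of $B$ is \emph{connected} if it is connected in the
Coxeter graph, whose edges join non-orthogonal simple roots.

The next lemma is well known. The reflection step in its proof is the
one used in \cite[Lemma~4.1]{AFV2}.

\begin{lemma}\label{l-supp}
  The supports of positive roots are exactly the connected subsets of
  $B$.
\end{lemma}
\begin{proof}
  Suppose $\supp\alpha=K\sqcup K'$ with $K$ orthogonal to $K'$. The
  reflections $s_\beta$, $\beta\in K\sqcup K'$, preserve both
  $\langle K\rangle$ and $\langle K'\rangle$. By (R2), $\alpha$ lies in
  one of these spaces, so $K$ or $K'$ is empty.

  Conversely, let $J$ be connected, and take $\theta\in\Delta$ whose
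  support is maximal among the supports contained in $J$. If
  $\supp\theta\neq J$, some $\beta\in J\smallsetminus\supp\theta$ is
  joined to $\supp\theta$ by an edge. Then $(\theta,\beta)<0$ by (R1),
  so $s_\beta\theta=\theta+c\beta$ with $c>0$. This contradicts
  maximality.
\end{proof}

\begin{lemma}\label{l-flat}\
  \begin{enumerate}
  \item[(i)] For $\alpha\in\Delta$, the flat
    $\Delta\cap\langle\supp\alpha\rangle$ is irreducible.
  \item[(ii)] For every irreducible flat $A$ there is $\theta\in\Delta$,
    not necessarily in $A$, with
    $\supp\theta=\bigcup_{\alpha\in A}\supp\alpha$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Suppose that the flat is $A_1\sqcup A_2$, with
  $\langle A_1\rangle\cap\langle A_2\rangle=0$ and $\alpha\in A_1$.
  Projecting the expansion of $\alpha$ to $\langle A_2\rangle$ gives
  $\sum_{\beta\in B\cap A_2}n_{\alpha,\beta}\,\beta=0$. Hence
  $\supp\alpha\subset A_1$, and $A_2$ is empty.

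  (ii) By Lemma~\ref{l-supp} it is enough to show that the union is
  connected. If it splits into non-empty orthogonal parts $K,K'$, then
  each $\alpha\in A$, having connected support, lies in
  $\langle K\rangle$ or in $\langle K'\rangle$. Both cases occur, so
  $A$ is reducible.
\end{proof}

\section{The map to the Grassmannian}\label{sec-3}
Let $B$ be a simple system. The $r$-planes in $\mathfrak t^1_\Delta$
that have a basis of the form
\[
t_\beta+\sum_{\alpha\in\Delta\smallsetminus B}c_{\alpha,\beta}\,t_\alpha,
\qquad\beta\in B,
\]
make up a standard open affine chart of the Grassmannian, with
coordinates $c_{\alpha,\beta}$. Let $\G_B$ be its intersection with
$\G$. Letting $w$ run over the basis of $V$ dual to $B$, and
multiplying the $\beta$-th hamiltonian by $\beta(z)$, we see that $i(z)$
lies in this chart and has coordinates
\[
c_{\alpha,\beta}=n_{\alpha,\beta}\,\frac{\beta(z)}{\alpha(z)} .
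\]
Thus $\G_B$ is an affine variety in which $i(\M)$ is dense, and
pull-back by $i$ identifies its coordinate ring with
\[
R_B=\mathbb C\bigl[\,\beta/\alpha\ :\ \alpha\in\Delta,\
\beta\in\supp\alpha\,\bigr]\subset\mathbb C(V).
\]

\begin{lemma}\label{l-bound}
  Let $N=|\Delta|$. For every $z\in V^\circ$ there is a simple system
  $B$ such that
  \begin{equation}\label{e-bound}
    n_{\alpha,\beta}\,|\beta(z)|\leq N\,|\alpha(z)|
    \qquad\text{for all }\alpha\in\Delta,\ \beta\in B.
  \end{equation}
\end{lemma}
\begin{proof}
  There are at most $N$ distinct lines
  $\mathbb R\,\alpha(z)\subset\mathbb C$, so they leave a gap of angle
  at least $\pi/N$. Multiplying $z$ by a non-zero scalar does not
  affect \eqref{e-bound}, so we may assume that the imaginary axis
  bisects this gap. Then every root $\alpha$ satisfies
  \[
  |\re\alpha(z)|\geq\sin(\pi/2N)\,|\alpha(z)|\geq|\alpha(z)|/N .
  \]
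  By (R1) there is a simple system $B$ with $\re\beta(z)>0$ for all
  $\beta\in B$. For a positive root $\alpha$ and $\beta\in B$ we get
  \[
  |\alpha(z)|\geq\re\alpha(z)\geq n_{\alpha,\beta}\re\beta(z)
  \geq n_{\alpha,\beta}\,|\beta(z)|/N.\qedhere
  \]
\end{proof}

\begin{prop}\label{p-map}
  There is a morphism $\bar i\colon\Mbar\to\G$ with $\bar i\circ j=i$.
  The sets $\G_B$ cover $\G$.
\end{prop}
\begin{proof}
  Let $y=(y_A)\in\Mbar$, and write $y=\lim j(z_k)$ with
  $z_k\in V^\circ$. There are finitely many simple systems, so after
  passing to a subsequence all $z_k$ satisfy \eqref{e-bound} for the
  same $B$.

  Fix $\alpha\in\Delta$. The flat $A=\Delta\cap\langle\supp\alpha\rangle$
  is irreducible by Lemma~\ref{l-flat}(i), and the forms
  $\beta\in\supp\alpha$ are homogeneous coordinates on
  $\mathbb P(V/A^\perp)$. In the limit, \eqref{e-bound} gives
  \[
  n_{\alpha,\beta}\,|\beta(y_A)|\leq N\,|\alpha(y_A)|,
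  \qquad\beta\in\supp\alpha .
  \]
  The left side is non-zero for some $\beta$, so $\alpha(y_A)\neq0$.
  Hence the ratios $\beta/\alpha$, $\beta\in\supp\alpha$, pulled back
  from $\mathbb P(V/A^\perp)$, are regular at $y$.

  As $\alpha$ varies, these ratios generate $R_B$. They therefore
  define a morphism from a Zariski neighbourhood of $y$ to $\G_B$ that
  sends $j(z)$ to $i(z)$. By density, these local morphisms glue to a
  morphism $\bar i$ with image in $\bigcup_B\G_B$. The image is closed,
  because $\Mbar$ is projective, and it contains $i(\M)$. So it is all
  of $\G$.
\end{proof}

\section{The inverse map}\label{sec-4}
Fix a simple system $B$. For a set $S$ of roots, let $R_B\,S$ be the
$R_B$-submodule of $\mathbb C(V)$ generated by $S$. Then
\begin{equation}\label{e-module}
  R_B\,\alpha=R_B\supp\alpha\qquad\text{for all }\alpha\in\Delta .
\end{equation}
Indeed, $\alpha$ is a linear combination of its support, and
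$\beta/\alpha\in R_B$ for every $\beta$ in that support.

\begin{prop}\label{p-inv}
  There is a morphism $\varphi\colon\G\to\Mbar$ with $\varphi\circ i=j$.
\end{prop}
\begin{proof}
  Let $A$ be an irreducible flat and let $\theta$ be the root given by
  Lemma~\ref{l-flat}(ii). Applying \eqref{e-module} to the elements of
  $A$ and to $\theta$, we obtain
  \begin{equation}\label{e-key}
    R_B\,A=R_B\supp\theta=R_B\,\theta .
  \end{equation}
  In other words, the ratios $\alpha/\theta$, $\alpha\in A$, lie in
  $R_B$ and generate the unit ideal. They are thus regular functions on
  $\G_B$ without a common zero. So for each $x\in\G_B$ the functional
  $\lambda\mapsto(\lambda/\theta)(x)$ on $\langle A\rangle$ is a
  non-zero vector of $V/A^\perp$, which depends regularly on $x$. For
  $x=i(z)$ it is the class of $z/\theta(z)$.

  Doing this for every $A$ gives a morphism
  $\G_B\to\prod_A\mathbb P(V/A^\perp)$ that sends $i(z)$ to $j(z)$. By
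  density, its image lies in $\Mbar$ and the morphisms for different
  $B$ agree on overlaps. By Proposition~\ref{p-map} their domains cover
  $\G$.
\end{proof}

The composites $\varphi\circ\bar i$ and $\bar i\circ\varphi$ are the
identity on the dense sets $j(\M)$ and $i(\M)$, and hence everywhere.
Therefore $\bar i\colon\Mbar\to\G$ is an isomorphism.

\section{Smoothness and the real version}\label{sec-5}
The following proposition completes the proof of Theorem~\ref{t-1}.

\begin{prop}\label{p-smooth}
  The local ring $\mathcal O$ of $\G$ at any point $x$ is a
  localization of a polynomial ring. In particular $\G$ is smooth.
\end{prop}
\begin{proof}
  Choose $B$ with $x\in\G_B$. Every connected set $J\subset B$ has an
  element $b_J$ such that $\beta/b_J\in\mathcal O$ for all $\beta\in J$.
  To see this, write $J=\supp\theta$ by Lemma~\ref{l-supp}. The
  functions $\beta/\theta\in R_B$, $\beta\in J$, satisfy
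  $\sum n_{\theta,\beta}\,\beta/\theta=1$, so one of them is non-zero
  at $x$. Take its numerator as $b_J$.

  Now take $B$ apart recursively. Start with its connected components.
  From each set $J$ that appears, remove $b_J$ and continue with the
  components $J'$ of $J\smallsetminus\{b_J\}$. Declaring each $b_{J'}$
  a child of $b_J$ makes $B$ into a forest, in which $J$ consists of
  $b_J$ and its descendants. Let $P\subset\mathcal O$ be the algebra
  generated by the ratios $b_{J'}/b_J$, one for each edge. Together
  with the top vertices of the trees, these ratios are $r$ generators
  of the field $\mathbb C(V)$. So they are algebraically independent
  and $P$ is a polynomial ring. Let $P_x\subset\mathcal O$ be obtained
  from $P$ by inverting the elements that do not vanish at $x$.

  Given $\alpha\in\Delta$, let $J$ be the smallest set in the recursion
  that contains the connected set $\supp\alpha$. Then
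  $b_J\in\supp\alpha$, since otherwise some $J'$ would contain
  $\supp\alpha$. For $\beta\in J$, the ratio $\beta/b_J$ is a product
  along a path in the forest, so it lies in $P$. Hence so does
  $\alpha/b_J$, which does not vanish at $x$ because its inverse is in
  $R_B$. Therefore
  \[
  \frac\beta\alpha=\frac{\beta/b_J}{\alpha/b_J}\in P_x,
  \qquad\beta\in\supp\alpha .
  \]
  This shows that $R_B\subset P_x\subset\mathcal O$. Every element of
  $R_B$ that is non-zero at $x$ is invertible in $P_x$, so
  $\mathcal O=P_x$.
\end{proof}

\begin{remark}
  The formulas for $\bar i$ and $\varphi$ have real coefficients. The
  isomorphism is thus defined over $\mathbb R$, and it identifies the
  real principal Gaudin subalgebras with the real wonderful model
  $\Mbar(\mathbb R)$.
\end{remark}

\end{document}
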